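\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Tensor Radii and Euclidean Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

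\begin{abstract}
Aubrun and M\"uller-Hermes proved that the tensor radius of a normed space equals its dimension only in the Euclidean case, and that tensor radius and nuclear norm agree on operators from or into a Euclidean space. We sharpen both theorems. For the first, we give an optimal dimension-free bound on the Banach--Mazur distance to Euclidean space in terms of the gap between dimension and tensor radius. For the second, we determine all pairs of real or complex spaces on which the two norms agree. Over the reals one of the spaces must be Euclidean, as Aubrun and M\"uller-Hermes conjectured, and we prove a quantitative version of optimal order. Over the complex numbers the remaining pairs are described by a variant of the parallelogram law, and both spaces are within distance $\sqrt2$ of a Euclidean space. The classification extends to all Banach spaces.
\end{abstract}

\maketitle

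\section{Introduction}

Let $X$ and $Y$ be finite-dimensional normed spaces over $\K=\R$ or $\CC$. Write $\e_k(X)$ for $X^{\otimes k}$ with the injective norm and $\pi_k(Y)$ for $Y^{\otimes k}$ with the projective norm. Aubrun and M\"uller-Hermes \cite{AMH1} introduced the \emph{tensor radius} of an operator $T:X\to Y$ and of the space $X$,
\[
\tau_\infty(T)=\lim_{k\to\infty}\|T^{\otimes k}\|^{1/k}_{\e_k(X)\to\pi_k(Y)},
\qquad \rho_\infty(X)=\tau_\infty(\id_X).
\]
These satisfy $\rho_\infty(X)\leq\dim X$ and, more generally, $\tau_\infty(T)\leq\|T\|_N$, where $\|\cdot\|_N$ is the nuclear norm. In a sequel \cite{AMH2}, the same authors identified $\tau_\infty$ with the $2$-dominated norm. Taking this formula as our starting point, we describe the spaces for which the two upper bounds are attained or nearly attained.

\subsection*{Main result on normed spaces:}
By \cite[Theorem 1.1]{AMH1}, an $n$-dimensional space has $\rho_\infty(X)<n$ unless it is Euclidean. Our first theorem determines how large the gap has to be. We denote by $d_X$ the Banach--Mazur distance from $X$ to $\ell_2^n$.

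\begin{thm}\label{thm:radius}
Every $n$-dimensional normed space $X$ satisfies
\begin{equation}\label{eq:radius}
\rho_\infty(X)\leq n-\max\{d_X-1,\,(d_X-1)^2\}.
\end{equation}
More precisely, if $\rho_\infty(X)\geq n-k-\theta$ with an integer $k\geq0$ and $0\leq\theta<1$, then
\begin{equation}\label{eq:radius2}
d_X\leq1+\sqrt{k+\theta^2}.
\end{equation}
Among bounds which do not depend on $n$, \eqref{eq:radius2} is optimal for all $k,\theta$ in the complex case, and whenever $k=0$ or $\theta=0$ in the real case.
\end{thm}

Theorem \ref{thm:radius} is proved in Section \ref{sec:spaces}. We do not determine the exact bound for real spaces when $k$ and $\theta$ are both nonzero.

\subsection*{Main results on operators:}
Following \cite{AMH1}, we say that $(X,Y)$ has the \emph{nuclear tensorization property} (NTP) when $\tau_\infty=\|\cdot\|_N$ on the operators from $X$ to $Y$. This holds if one of the spaces is Euclidean \cite[Theorem 1.4]{AMH1}, and the converse was left open there. It was observed in \cite{AMH2} that the complex pair $(\ell_1^2,\ell_\infty^2)$ has the NTP, because the complex Grothendieck constant for $2\times2$ matrices is $1$ \cite{Tonge}. For real spaces the converse is \cite[Conjecture 5.2]{AMH2}. It was verified for $X=Y$, for $\ell_p$-spaces and for spaces whose John and Loewner contact points can be made disjoint \cite[Section 5.2]{AMH1}, and for pairs in which neither space is strictly convex \cite[Section 5.2]{AMH2}.

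The following notion allows us to treat both fields at once. By a \emph{random phase} we mean a random variable $\omega$ with finitely many values in $\K$ such that $|\omega|=1$ and $\E\,\omega=0$.

\begin{defn}
A normed space has the \emph{phase parallelogram property} (PPP) if for any two vectors $x,y$ there is a random phase $\omega$ such that
\begin{equation}\label{eq:PPP}
\E\,\|x+\omega y\|^2\geq\|x\|^2+\|y\|^2 .
\end{equation}
\end{defn}

A real random phase is a uniform sign. Applying \eqref{eq:PPP} to $(x,y)$ and to $(x+y,x-y)$ then gives the parallelogram law, so a real space with the PPP is an inner product space.

\begin{thm}\label{thm:NTP}
A pair $(X,Y)$ of finite-dimensional normed spaces has the NTP if and only if $X$ is Euclidean, or $Y$ is Euclidean, or both $X$ and $Y^*$ have the PPP. In particular, a pair of real spaces has the NTP if and only if one of them is Euclidean.
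\end{thm}

Over $\CC$ the third alternative yields new pairs in all dimensions. For instance, the $\ell_p$-sum of two Euclidean spaces has the PPP for $1\leq p\leq2$, and so do the $2\times2$ matrices with the trace norm (Section \ref{sec:examples}). However, no such example is far from Euclidean.

\begin{thm}\label{thm:sqrt2}
A finite-dimensional space $X$ with the PPP satisfies $d_X\leq\sqrt2$. Hence, if $(X,Y)$ has the NTP, then $\min(d_X,d_Y)=1$ or $\max(d_X,d_Y)\leq\sqrt2$.
\end{thm}

The constant is attained by the complex space $\ell_1^2$. Finally, we measure by how much the NTP fails for real spaces. Put
\[
\nu(X,Y)=\sup_{T:X\to Y}\frac{\|T\|_N}{\tau_\infty(T)},
\qquad
\eta(X)=\sup_{x,y\in X}\frac{\|x+y\|^2+\|x-y\|^2}{2\|x\|^2+2\|y\|^2}-1 .
\]
Thus $1+\eta(X)$ is the von Neumann--Jordan constant of $X$, and $\eta(X)$ vanishes exactly for Euclidean spaces.

\begin{thm}\label{thm:quant}
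For all finite-dimensional real normed spaces $X$ and $Y$,
\[
\nu(X,Y)\geq1+10^{-7}\,\eta(X)\,\eta(Y).
\]
The order is optimal in the whole range: for every $0<\e\leq1$ and every integer $m\geq2$ there are real planes $X,Y$ with $\e/6\leq\eta(X)\leq\e$, $m^{-2}\leq\eta(Y)\leq5m^{-2}$ and $\nu(X,Y)\leq1+18\,\eta(X)\eta(Y)$.
\end{thm}

\subsection*{Structure of the paper}
After the preliminaries of Section \ref{sec:prelim}, we study in Section \ref{sec:contact} the cone generated by the contact points of a norm with a Euclidean norm. The criterion \cite[Proposition 5.3]{AMH1} needs two sets of contact points to be disjoint. Our main observation is that it is enough for faces of the two cones to cross. Section \ref{sec:spaces} contains the proof of Theorem \ref{thm:radius}, Section \ref{sec:operators} those of Theorems \ref{thm:NTP} and \ref{thm:sqrt2}, and Section \ref{sec:quant} that of Theorem \ref{thm:quant}. In Section \ref{sec:infinite} we pass to arbitrary Banach spaces, the setting in which the conjecture of \cite{AMH2} is stated.

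\section{Notation and preliminaries}\label{sec:prelim}

Until Section \ref{sec:infinite}, all spaces are nonzero and finite-dimensional. In a Euclidean space, $|\cdot|$ is the norm, $x^*y$ is the inner product, and $yx^*$ is the operator $z\mapsto(x^*z)y$. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\subsection{Factorization through Hilbert spaces}
For $Q:Y\to X$, let $\gamma_2(Q)$ be the least value of $\|A\|\,\|B\|$ over factorizations $Q=AB$ through a Hilbert space. Equivalently, $\gamma_2(Q)$ is the least $c$ for which some Hilbertian seminorm $p$ on $Y$ satisfies $\|Qy\|\leq p(y)\leq c\|y\|$ for all $y$. The only fact about tensor powers that we need is the following.

\begin{thm}[{\cite[Theorem 3.6]{AMH2}}]\label{thm:formula}
For every $T:X\to Y$,
\[
\tau_\infty(T)=\max\{|\Tr(QT)| \,:\, Q:Y\to X,\ \gamma_2(Q)\leq1\}.
\]
\end{thm}

The nuclear norm is given by the same formula with $\|Q\|$ in place of $\gamma_2(Q)$. By duality,
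\begin{equation}\label{eq:nu}
\nu(X,Y)=\sup_{Q:Y\to X}\frac{\gamma_2(Q)}{\|Q\|}=\nu(Y^*,X^*),
\end{equation}
and the NTP means that $\nu(X,Y)=1$. Let $X_0$ be a subspace of $X$ and let $Y_0$ be a quotient of $Y$, so that $Y_0^*$ is an arbitrary subspace of $Y^*$. Composing $Q:Y_0\to X_0$ with the quotient map and the inclusion changes neither $\|Q\|$ nor $\gamma_2(Q)$ \cite[Proposition 7.3]{DJT}. As in \cite[Section 5.2]{AMH2}, it follows that
\begin{equation}\label{eq:heredity}
\nu(X_0,Y_0)\leq\nu(X,Y).
\end{equation}

\subsection{Faces of cones}
We refer to \cite[\S18]{Rock} for the facts below. Let $K$ be a closed convex cone in a finite-dimensional real vector space. Each $P\in K$ lies in the relative interior of a unique face of $K$. This face is closed, and we denote its linear span by $V_P(K)$. If $M\in V_P(K)$, then $P\pm\e M\in K$ for small $\e$. Therefore, for a second closed convex cone $K'$ (possibly a subspace),
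\begin{equation}\label{eq:extreme}
P\text{ generates an extreme ray of }K\cap K'
\ \Longrightarrow\ V_P(K)\cap V_P(K')=\R P .
\end{equation}
A closed convex cone which contains no line is generated by its extreme rays.

\section{Basic properties of contact cones}\label{sec:contact}

Let $Z$ be a Euclidean space carrying a second norm $\|\cdot\|_Z$, with either $\|\cdot\|_Z\leq|\cdot|$ or $\|\cdot\|_Z\geq|\cdot|$. Its \emph{contact set} and \emph{contact cone} are
\[
C(Z)=\{x:\|x\|_Z=|x|\},\qquad
K(Z)=\Big\{\sum_{i=1}^m x_ix_i^* \,:\, m\geq1,\ x_i\in C(Z)\Big\}.
\]
The elements of trace one in $K(Z)$ form a compact convex set, so $K(Z)$ is closed. We have $xx^*\in K(Z)$ only if $x\in C(Z)$.

We realize $Z^*$ on the same vector space by setting $\|x\|_{Z^*}=\max\{|x^*y|:\|y\|_Z\leq1\}$. This identification is antilinear, which has no effect on the PPP. Then
\begin{equation}\label{eq:dualcontact}
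C(Z^*)=C(Z).
\end{equation}
Indeed, suppose that $\|\cdot\|_Z\leq|\cdot|\leq\|\cdot\|_{Z^*}$ and $|x|=1$. If $\|x\|_{Z^*}=1$, then $\|x\|_Z\geq x^*x=1$. If $\|x\|_Z=1$, then some $y$ satisfies $y^*x=1=\|y\|_{Z^*}\geq|y|$, which forces $y=x$.

For $P\in K(Z)$ we write $V_P(Z)=V_P(K(Z))$, and we let $C_P(Z)$ be the set of all $x$ such that $xx^*$ belongs to the smallest face of $K(Z)$ containing $P$. This is a closed subset of $C(Z)$, stable under scalar multiplication. It contains the vectors of every decomposition $P=\sum x_ix_i^*$ with $x_i\in C(Z)$. It spans the range of $P$, and the operators $xx^*$ with $x\in C_P(Z)$ span $V_P(Z)$. In particular,
\begin{equation}\label{eq:rank}
\dim V_P(Z)\geq\rank P .
\end{equation}

\subsection{Optimal ellipsoids}
The next two lemmas rest on a compactness observation. Suppose that $\|\cdot\|_Z\leq|\cdot|$ and that a self-adjoint operator $h$ satisfies $x^*hx>0$ on $C(Z)\setminus\{0\}$. Then, for small $\e>0$,
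\begin{equation}\label{eq:perturb}
\|x\|_Z^2<|x|^2+\e\,x^*hx\qquad\text{for all }x\neq0,
\end{equation}
because $|x|^2-\|x\|_Z^2$ is bounded away from zero on $\{x:|x|=1,\ x^*hx\leq0\}$.

The first lemma and its proof go back to Ader \cite{Ader} in the case of distance ellipsoids; see Grundbacher and Kobos \cite{GK}, and also Lewis \cite{Lewis}.

\begin{lem}\label{lem:ader}
If $\|\cdot\|_X\leq|\cdot|\leq\|\cdot\|_Y$ and $\gamma_2(\id:Y\to X)=1$, then $K(X)\cap K(Y)\neq\{0\}$.
\end{lem}

\begin{proof}
Otherwise the sections of trace one of the two cones are disjoint compact convex sets, possibly empty. Separating them and adding a multiple of the identity, we find a self-adjoint $h$ such that $x^*hx$ is positive on $C(X)\setminus\{0\}$ and negative on $C(Y)\setminus\{0\}$. By \eqref{eq:perturb} and the analogous statement for $Y$, we have $\|x\|_X^2<|x|^2+\e\,x^*hx<\|x\|_Y^2$ for small $\e>0$ and all $x\neq0$. Hence $\gamma_2(\id:Y\to X)<1$.
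\end{proof}

\begin{lem}\label{lem:exist}
Let $x,y$ be a basis of a two-dimensional normed space $Z$. There is a Euclidean norm $|\cdot|\geq\|\cdot\|_Z$ for which $xx^*+yy^*\in K(Z)$.
\end{lem}

\begin{proof}
By compactness, some Euclidean norm $|\cdot|\geq\|\cdot\|_Z$ minimizes $|x|^2+|y|^2$. If $xx^*+yy^*\notin K(Z)$, there is a self-adjoint $h$ with $x^*hx+y^*hy<0$ and $z^*hz\geq0$ on $C(Z)$. After adding a small multiple of the identity to $h$, we may use \eqref{eq:perturb}, and this contradicts minimality.
\end{proof}

\subsection{Operators in two contact cones}

\begin{lem}\label{lem:two}
Let $\|\cdot\|_X\leq|\cdot|\leq\|\cdot\|_Y$, and regard $P\in K(X)\cap K(Y)$ as an operator from $X$ to $Y$.
\begin{enumerate}
\item If $H$ is Euclidean and $A:H\to X$, $B:Y\to H$ are contractions, then $\|P^{1/2}A\|_\HS^2\leq\Tr P$ and $\|BP^{1/2}\|_\HS^2\leq\Tr P$.
\item $\tau_\infty(P)=\Tr P$.
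\item If $\|P\|_N=\tau_\infty(P)$, then $P$ is a sum of operators $zz^*$ with $z\in C(X)\cap C(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P=\sum a_ia_i^*=\sum b_jb_j^*$ with $a_i\in C(X)$ and $b_j\in C(Y)$. Using \eqref{eq:dualcontact},
\[
\|P^{1/2}A\|_\HS^2=\sum|A^*a_i|^2\leq\sum\|a_i\|_{X^*}^2=\Tr P,
\]
and similarly $\|BP^{1/2}\|^2_\HS=\sum|Bb_j|^2\leq\Tr P$. This proves (1). The Cauchy--Schwarz inequality now gives $|\Tr(ABP)|\leq\Tr P$, with equality for $A=B=\id$. So (2) follows from Theorem \ref{thm:formula}.

For (3), take an optimal nuclear decomposition $P=\sum y_ix_i^*$ with nonzero terms. Then
\[
\Tr P=\sum\re(x_i^*y_i)\leq\sum|x_i|\,|y_i|\leq\sum\|x_i\|_{X^*}\|y_i\|_Y=\Tr P .
\]
Equality throughout means that $y_i$ is a positive multiple of $x_i$, that $x_i\in C(X^*)=C(X)$, and that $y_i\in C(Y)$.
\end{proof}

\subsection{The distance position}\label{sec:distance}
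Given a space $X$, put $d=d_X$ and choose a Euclidean norm with $\|\cdot\|_X\leq|\cdot|\leq d\|\cdot\|_X$. Let $X'$ be the same vector space with the norm $d\|\cdot\|_X$. Since $\gamma_2(\id_X)=d$, Lemma \ref{lem:ader} shows that $K(X)\cap K(X')\neq\{0\}$. By \eqref{eq:dualcontact},
\begin{equation}\label{eq:angle}
|a^*b|\leq\|a\|_{X^*}\|b\|_X=\frac{|a|\,|b|}{d}\qquad\text{for }a\in C(X),\ b\in C(X').
\end{equation}
Squaring and summing over two decompositions, as in the proof of John's bound in \cite{GK}, we get
\begin{equation}\label{eq:purity}
d\,\|P\|_\HS\leq\Tr P\qquad\text{for }P\in K(X)\cap K(X').
\end{equation}

\section{Tensor radii of normed spaces}\label{sec:spaces}

\subsection{Proof of the bounds in Theorem \ref{thm:radius}}
We use the notation of Section \ref{sec:distance} and fix $P\in K(X)\cap K(X')$ with $\Tr P=1$. By Theorem \ref{thm:formula}, there are contractions $A:\ell_2^n\to X$ and $B:X\to\ell_2^n$ with $|\Tr(BA)|=\rho_\infty(X)$. After composing $B$ with an isometry of $\ell_2^n$, the operator $BA$ is positive semidefinite, with eigenvalues $s_1,\dots,s_n\in[0,1]$ such that $\sum s_i\geq\rho_\infty(X)$. Put $\lambda=d-1$ and consider the block operator
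\[
M=\begin{pmatrix}B\\ \sqrt\lambda\,P^{1/2}\end{pmatrix}
\begin{pmatrix}A&\sqrt\lambda\,d\,P^{1/2}\end{pmatrix}
=\begin{pmatrix}BA&\sqrt\lambda\,d\,BP^{1/2}\\ \sqrt\lambda\,P^{1/2}A&\lambda d\,P\end{pmatrix}.
\]
Since $dB$ is a contraction on $X'$, Lemma \ref{lem:two}(1) and \eqref{eq:purity} give
\[
\Tr M=\sum s_i+\lambda d,\qquad \|M\|_\HS^2\leq\sum s_i^2+2\lambda+\lambda^2 .
\]
The operator $M$ has at most $n$ nonzero singular values $\sigma_j$, and therefore
\[
n\geq\sum_j(2\sigma_j-\sigma_j^2)\geq2\Tr M-\|M\|_\HS^2\geq\sum_i(2s_i-s_i^2)+(d-1)^2 .
\]
In other words,
\[
(d-1)^2\leq\sum_{i=1}^n(1-s_i)^2 .
\]
The numbers $1-s_i$ lie in $[0,1]$ and their sum is at most $\Delta=n-\rho_\infty(X)$. Hence the right-hand side is at most $\min(\Delta,\Delta^2)$, which is \eqref{eq:radius}. On the polytope $\{t\in[0,1]^n:\sum t_i\leq k+\theta\}$, the convex function $\sum t_i^2$ is largest at a vertex, where it is at most $k+\theta^2$. This gives \eqref{eq:radius2}. \qed

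\subsection{Proof of optimality}
We may assume that $r=\sqrt{k+\theta^2}$ is positive. Set
\[
s=1-\theta,\qquad g=\theta/r,\qquad\beta=\sqrt{1-sg},
\]
and let $\zeta=i$ if $\K=\CC$ and $\zeta=1$ if $\K=\R$. For $m$ a power of $2$, a Hadamard matrix provides two orthonormal bases of $\K^m$ whose mutual inner products all have modulus $m^{-1/2}$. Let $a$ be uniformly distributed on the first basis, $b$ on the second, $e$ on the canonical basis of $\K^k$, and $\sigma$ on $\{-1,1\}^k$. In $\K^n=\K^m\oplus\K\oplus\K^k$, consider the random vectors
\[
u=\Big(\pm\beta a,\ \pm\zeta\sqrt g,\ \pm\frac{\sqrt k}{r}\,e\Big),
\qquad v=\big(\pm\beta b,\ \pm\sqrt g,\ \sigma\big).
\]
The signs are uniform, all choices are independent, and the last block is absent if $k=0$. We have $|\zeta g\pm\sqrt k/r|=1$ if $\K=\CC$, and also if $k=0$ or $\theta=0$. In these cases $|u^*v|\leq1+m^{-1/2}$ always.

Let $R=\diag(I_m,\sqrt s,0_k)$, so that $|Ru|=|Rv|=1$. Define $X$ by taking as its unit ball the absolutely convex hull of $R(B_{\ell_2^n})$ and of the values of $v$. Then $R$ is a contraction both from $\ell_2^n$ to $X$ and from $X$ to $\ell_2^n$. By Theorem \ref{thm:formula},
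\[
\rho_\infty(X)\geq\Tr R^2=n-k-\theta .
\]
Moreover $\|v\|_X\leq1$ and $\|u\|_{X^*}\leq1+m^{-1/2}$. The covariance operators are
\[
U=\E\,uu^*=\diag\Big(\frac{\beta^2}mI_m,\,g,\,\frac1{r^2}I_k\Big),\qquad
V=\E\,vv^*=\diag\Big(\frac{\beta^2}mI_m,\,g,\,I_k\Big),
\]
so $\Tr(U^{1/2}V^{1/2})=\beta^2+g+k/r=1+r$. For every bijection $A:\ell_2^n\to X$ we obtain
\begin{align*}
1+r\leq\|U^{1/2}A\|_\HS\|A^{-1}V^{1/2}\|_\HS
&=(\E|A^*u|^2)^{1/2}(\E|A^{-1}v|^2)^{1/2}\\
&\leq(1+m^{-1/2})\|A\|\,\|A^{-1}\| .
\end{align*}
Thus $d_X\geq(1+r)/(1+m^{-1/2})$, and it remains to let $m\to\infty$. \qed

\section{Tensor radii of operators}\label{sec:operators}

\subsection{Proof of Theorem \ref{thm:NTP}}
We first show that the PPP makes the faces of contact cones large.

\begin{lem}\label{lem:faces}
Let $Z$ have the PPP, let $\|\cdot\|_Z\leq|\cdot|$, and let $P\in K(Z)$ have rank $r$. For all $x,y\in C_P(Z)$ there is a random phase $\omega$ such that $x+\omega y\in C_P(Z)$ almost surely. Consequently $\dim V_P(Z)\geq r(r+1)/2$.
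\end{lem}

\begin{proof}
With $\omega$ as in \eqref{eq:PPP},
\[
|x|^2+|y|^2\leq\E\|x+\omega y\|_Z^2\leq\E|x+\omega y|^2=|x|^2+|y|^2,
\]
so $x+\omega y\in C(Z)$ almost surely. Since $\E(x+\omega y)(x+\omega y)^*=xx^*+yy^*$, a face containing $xx^*$ and $yy^*$ contains every term of this average. This is the first assertion.

Now choose a basis $x_1,\dots,x_r\in C_P(Z)$ of the range of $P$. Then $V_P(Z)$ contains each $x_ix_i^*$ and, for each $i<j$, an operator $\overline{\omega_{ij}}\,x_ix_j^*+\omega_{ij}\,x_jx_i^*$ with $|\omega_{ij}|=1$. These are linearly independent.
\end{proof}

Sufficiency follows by counting dimensions at an extreme ray, in the manner of the rank bounds of Barvinok \cite{Barvinok} and Pataki \cite{Pataki} for semidefinite programs.

\begin{prop}\label{prop:suff}
If $X$ and $Y^*$ have the PPP, then $(X,Y)$ has the NTP.
\end{prop}

\begin{proof}
Let $Q:Y\to X$ satisfy $\gamma_2(Q)=1$. By \eqref{eq:nu}, we must show that $\|Q\|\geq1$. The PPP passes to subspaces, so we may replace $X$ by the range of $Q$ and $Y$ by $Y/\ker Q$. Identifying the two spaces through $Q$, we may then assume that $Q=\id$ and that $\|\cdot\|_X\leq|\cdot|\leq\|\cdot\|_Y$ for a Euclidean norm $|\cdot|$.

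By Lemma \ref{lem:ader}, the cone $K(X)\cap K(Y)$ has an extreme ray. Let $P$ generate it and let $r=\rank P$. Both $V_P(X)$ and $V_P(Y)=V_P(Y^*)$ lie in the space of self-adjoint operators on the range of $P$, whose real dimension is at most $r^2$. By \eqref{eq:extreme} and Lemma \ref{lem:faces},
\[
1=\dim\big(V_P(X)\cap V_P(Y)\big)\geq r(r+1)-r^2=r .
\]
Hence $P=xx^*$ with $\|x\|_X=|x|=\|x\|_Y\neq0$, and $\|Q\|\geq1$.
\end{proof}

\begin{prop}\label{prop:nec}
If $X$ fails the PPP and $Y$ is not Euclidean, then $(X,Y)$ fails the NTP.
\end{prop}

\begin{proof}
Take $x,y\in X$ for which no random phase satisfies \eqref{eq:PPP}. They are linearly independent. By \eqref{eq:heredity}, we may assume that they span $X$ and that $Y^*$ is a non-Euclidean space of dimension two.

\emph{Step 1: an edge of $K(X)$.} Equip $X$ with the Euclidean norm of Lemma \ref{lem:exist}. The set
\[
L=\{\alpha(xx^*+yy^*)+\bar\beta\,xy^*+\beta\,yx^* \,:\, \alpha\in\R,\ \beta\in\K\}
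\]
is a hyperplane in the self-adjoint operators. Its positive semidefinite elements of rank one are the positive multiples of $(x+\omega y)(x+\omega y)^*$ with $|\omega|=1$. If every extreme ray of $K(X)\cap L$ had rank one, we could write
\[
xx^*+yy^*=\sum_jc_j(x+\omega_jy)(x+\omega_jy)^*,\qquad c_j>0,\quad|\omega_j|=1,\quad x+\omega_jy\in C(X).
\]
Comparing coefficients gives $\sum c_j=1$ and $\sum c_j\omega_j=0$. Taking traces gives $\sum c_j\|x+\omega_jy\|^2=|x|^2+|y|^2\geq\|x\|^2+\|y\|^2$, contrary to the choice of $x$ and $y$.

So some extreme ray of $K(X)\cap L$ is generated by an operator $P_0$ of rank two. By \eqref{eq:extreme}, $\dim V_{P_0}(X)\leq2$. Choose independent unit vectors $a,b\in C_{P_0}(X)$. Then $aa^*$ and $bb^*$ span $V_{P_0}(X)$, and a combination of them is positive semidefinite only if both coefficients are nonnegative. Hence $aa^*$ and $bb^*$ generate a face of $K(X)$.

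\emph{Step 2: a gap in $C(Y)$.} Lemma \ref{lem:exist}, applied to $Y^*$, gives a Euclidean norm $|\cdot|\leq\|\cdot\|_Y$ for which $C(Y)$ spans $Y$. For the Hilbert--Schmidt norm, $\Sigma=\{zz^*:z\in Y,\ |z|=1\}$ is a round circle if $\K=\R$ and a round $2$-sphere if $\K=\CC$. Its closed subset $\Sigma_Y=\Sigma\cap K(Y)$ has at least two points, and $\Sigma_Y\neq\Sigma$ because $Y$ is not Euclidean.

There is a great circle $\Gamma$ which has at least two points in $\Sigma_Y$ and is not contained in $\Sigma_Y$. Indeed, take one through two points of $\Sigma_Y$. If it is contained in $\Sigma_Y$, replace it by a great circle through a point outside $\Sigma_Y$, which meets the first one twice. Parametrize $\Gamma$ by the angle so that, for some $0<\varphi<2\pi$, the points $0$ and $\varphi$ belong to $\Sigma_Y$ and the arc $(0,\varphi)$ avoids $\Sigma_Y$.

\emph{Step 3: crossing.} Let $\psi\in(0,\pi]$ be the angular distance between $aa^*$ and $bb^*$ on the corresponding sphere of $X$. Choose $t$ with $\max(0,\varphi-\psi)<t<\min(\varphi,2\pi-\psi)$, so that
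\[
0<t<\varphi<t+\psi<2\pi .
\]
Conjugation by Euclidean isometries is transitive on ordered pairs of points of $\Sigma$ at a given distance. We can therefore identify the Euclidean spaces underlying $X$ and $Y$ so that $aa^*$ and $bb^*$ become the points $t$ and $t+\psi$ of $\Gamma$. Then $a\notin C(Y)$, and the open segment from $aa^*$ to $bb^*$ meets the chord joining the points $0$ and $\varphi$ in some $P\in K(X)\cap K(Y)$.

By Step 1, every decomposition $P=\sum z_iz_i^*$ with $z_i\in C(X)$ involves a nonzero multiple of $a$. Lemma \ref{lem:two}(3) now shows that $\tau_\infty(P)<\|P\|_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NTP}]
If $X$ or $Y$ is Euclidean, the NTP is clear from \eqref{eq:nu}. If neither is, combine Proposition \ref{prop:suff} with Proposition \ref{prop:nec}, the latter applied to both $(X,Y)$ and $(Y^*,X^*)$.
\end{proof}

\subsection{Complex spaces with the phase parallelogram property}\label{sec:examples}
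In this subsection $\K=\CC$. A comparable difference between the two fields was found by Arias, Figiel, Johnson and Schechtman \cite{AFJS} for the $2$-summing property.

\begin{example}\label{ex:sum}
Let $H_1,H_2$ be Hilbert spaces and $1\leq p\leq2$. Then $H_1\oplus_pH_2$ has the PPP. Indeed, its squared norm is $\phi(q(z))$, where $q(z)=(|z_1|^2,|z_2|^2)$ and $\phi(s,t)=(s^{p/2}+t^{p/2})^{2/p}$ is homogeneous and superadditive. We have $q(x\pm\omega y)=q(x)+q(y)\pm c(\omega)$ for a real-linear map $c:\CC\to\R^2$. Choose $\omega_0$ of modulus one such that $c(\omega_0)$ is a multiple of $q(x)+q(y)$. If $\omega$ is uniform on $\{\pm\omega_0\}$, then
\[
\E\|x+\omega y\|^2=\phi(q(x)+q(y))\geq\|x\|^2+\|y\|^2 .
\]
\end{example}

\begin{example}
The space $S_1^2$ of $2\times2$ matrices with the trace norm has the PPP. Here $\|z\|^2=\|z\|_\HS^2+2|\det z|$ and
\[
\det(x+\omega y)+\det(x-\omega y)=2(\det x+\omega^2\det y).
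\]
It suffices to take $\omega$ uniform on $\{\pm\omega_0\}$, where $|\omega_0|=1$ and $|\det x+\omega_0^2\det y|=|\det x|+|\det y|$. In particular, $(S_1^2,S_\infty^2)$ has the NTP.
\end{example}

\begin{cor}
Let $m,n\geq2$ and $1\leq p,q\leq\infty$. The complex pair $(\ell_p^m,\ell_q^n)$ has the NTP if and only if $p=2$, or $q=2$, or $m=n=2$ and $p<2<q$.
\end{cor}

\begin{proof}
For $p>2$, two basis vectors violate \eqref{eq:PPP}. For $p<2$, the space $\ell_p^2$ has the PPP by Example \ref{ex:sum}, while $\ell_p^3$ does not. To see this, take $x=(1,1,1)$ and $y=(1,j,j^2)$ with $j=e^{2\pi i/3}$. For $|\omega|=1$, the three coordinates of $x+\omega y$ do not all have the same modulus, so
\[
\|x+\omega y\|_p^2<3^{2/p-1}\|x+\omega y\|_2^2=\|x\|_p^2+\|y\|_p^2 .
\]
Now apply Theorem \ref{thm:NTP}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sqrt2}}
We may assume that $\K=\CC$. In the notation of Section \ref{sec:distance}, let $P$ generate an extreme ray of $K(X)\cap K(X')$. Let $E$ be the range of $P$, put $C=C_P(X)$, and let $W$ be the orthogonal complement of $V_P(X)$ in the self-adjoint operators on $E$. Thus $h\in W$ if and only if $x^*hx=0$ for all $x\in C$.

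\emph{Case 1: $hx$ and $h'x$ are linearly dependent over $\R$ for all $x\in C$ and $h,h'\in W$.} Then $hxx^*h'=h'xx^*h$, and by linearity
\[
hMh'=h'Mh\qquad\text{for all }M\in V_P(X),\ h,h'\in W .
\]
We claim that $\dim W\leq1$. The substitutions $h\mapsto P^{1/2}hP^{1/2}$ and $M\mapsto P^{-1/2}MP^{-1/2}$ preserve this identity and the trace pairing, so for the claim we may assume that $V_P(X)$ contains $\id_E$. Taking $M=\id_E$ shows that the elements of $W$ commute. They are therefore diagonal in some orthonormal basis $(e_i)$. For $i\neq j$, the operator $M=e_ie_j^*+e_je_i^*$ is orthogonal to $W$, hence lies in $V_P(X)$, and the identity gives $h_{ii}h'_{jj}=h'_{ii}h_{jj}$. This proves the claim.

By \eqref{eq:rank} and \eqref{eq:extreme}, $\rank P\leq\dim V_P(X')\leq2$. So $\Tr P\leq\sqrt2\,\|P\|_\HS$, and \eqref{eq:purity} yields $d\leq\sqrt2$.

\emph{Case 2: $hx$ and $h'x$ are linearly independent over $\R$ for some $x\in C$ and $h,h'\in W$.} We show that, up to phases, $C$ is a real subspace. Define $\Pi:E\to\CC^2$ by $\Pi y=(x^*hy,\,x^*h'y)$. For $y\in C$, Lemma \ref{lem:faces} gives a scalar $\omega$ of modulus one with $x+\omega y\in C$, whence $\re(\omega\,\Pi y)=0$. Thus
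\begin{equation}\label{eq:real}
\text{every vector of $\Pi(C)$ is a complex multiple of a real vector.}
\end{equation}
The map $\Pi$ is onto. Otherwise, since $C$ spans $E$, its range would be spanned by one real vector, and this would give a real linear relation between $hx$ and $h'x$.

Let $S=\{y\in C:\Pi y\in\R^2\setminus\{0\}\}$. This set is stable under nonzero real scalars, and $\Pi(S)$ spans $\R^2$. Let $y,y'\in S$. If $\Pi y$ and $\Pi y'$ are independent, then by \eqref{eq:real} the vector $y+\omega y'$ can lie in $C$ only for real $\omega$. The random phase of Lemma \ref{lem:faces} is then a uniform sign, so $y+y'\in S$. If $\Pi y$ and $\Pi y'$ are collinear, choose $y''\in S$ with $\Pi y''$ outside their span. Using the previous case twice, $y+\e y''+y'\in S$ for all $\e>0$. It follows that the closure $R$ of $S$ is a real subspace contained in $C$.

The closed set $\{\omega y:|\omega|=1,\ y\in R\}$ contains $C\setminus\ker\Pi$ by \eqref{eq:real}. It also contains every $z\in C\cap\ker\Pi$: for $y\in S$ and $\e>0$, Lemma \ref{lem:faces} provides a point $z+\e\omega y$ of $C\setminus\ker\Pi$ with $|\omega|=1$. Adding zero terms if necessary, we can therefore write
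\[
P=\sum_{l=1}^ma_la_l^*=\sum_{j=1}^mb_jb_j^*,\qquad a_l\in R,\quad b_j\in C(X').
\]
Two such decompositions are related by a unitary matrix $(u_{jl})$, in the sense that $b_j=\sum_lu_{jl}a_l$. Hence $b_j=s_j+it_j$, where $s_j=\sum_l\re(u_{jl})a_l$ and $t_j=\sum_l\im(u_{jl})a_l$ belong to $R\subset C(X)$. Since $(u_{jl})$ and $(\overline{u_{jl}})$ are both unitary,
\[
2\sum_j(|s_j|^2+|t_j|^2)=\sum_j|s_j+it_j|^2+\sum_j|s_j-it_j|^2=2\Tr P .
\]
By \eqref{eq:angle}, $|b_j|^2\leq|s_j^*b_j|+|t_j^*b_j|\leq(|s_j|+|t_j|)\,|b_j|/d$. Thus $d^2|b_j|^2\leq2(|s_j|^2+|t_j|^2)$, and summing over $j$ gives $d^2\leq2$.

The second assertion of the theorem follows from Theorem \ref{thm:NTP}, since $d_{Y^*}=d_Y$. \qed

\section{By how much does the NTP fail?}\label{sec:quant}

In this section $\K=\R$. We write $\scalar xy=x^*y$ and $e_t=(\cos t,\sin t)$. The \emph{defect} of a norm $\|\cdot\|_Z\leq|\cdot|$ on $\R^2$ is the function $f(x)=|x|^2-\|x\|_Z^2$, and $f(t)$ is short for $f(e_t)$. Its square root is the infimum of the seminorms $(|x|^2-\scalar xy^2)^{1/2}$ over $\|y\|_{Z^*}\leq1$, each of which is bounded by $|x|$. Hence
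\begin{equation}\label{eq:lip}
\sqrt f\text{ is $1$-Lipschitz, both on $\R^2$ and as a function of $t$.}
\end{equation}

\subsection{Choosing an ellipse}
To quantify the crossing argument, we need a gap in the contact set in which the defect is large at some point and grows quadratically from both ends.

\begin{lem}\label{lem:gap}
Let $Z$ be a non-Euclidean real plane and $\delta=1-d_Z^{-2}\in(0,1/2]$. We can identify $Z$ with $\R^2$ so that $\|\cdot\|_Z\leq|\cdot|$ and, for some $0<t_0<\ell\leq\pi/2$, the defect satisfies
\[
f(0)=f(\ell)=0,\qquad f(t_0)\geq\frac\delta2,\qquad
f(t)\geq\frac{\delta}{100}\min(t,\ell-t)^2\quad\text{on }[0,\ell].
\]
\end{lem}

\begin{proof}
Consider the triples $(U,t_0,\ell)$ where $U:\ell_2^2\to Z$ is a contraction, $0\leq t_0\leq\ell\leq\pi/2$, and $f(t)=1-\|Ue_t\|^2$ vanishes at $0$ and $\ell$. They form a compact set, and we choose a triple maximizing
\[
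J=f(t_0)-\delta\ell/4 .
\]
For the John ellipse, the maximum of the defect is at least $\delta$, and John's decomposition of the identity shows that consecutive contact points are at most $\pi/2$ apart. So our triple has $J\geq\delta-\pi\delta/8\geq\delta/2$. In particular $f(t_0)\geq\delta/2$ and $0<t_0<\ell$. Since $U$ attains its norm at two independent vectors, it is invertible, and we use it to identify $Z$ with $\R^2$. Also $f>0$ on $(0,\ell)$, as otherwise we could shorten the arc.

By reflection, it remains to prove that $f(s)\geq\delta s^2/100$ for $0<s\leq t_0$. Suppose that this fails for some $s$. Then $f(s)<\delta/40$, and \eqref{eq:lip} gives $t_0-s\geq\sqrt\delta/2$. Put
\[
F(t)=\frac{f(t)}{\sin(t-s/2)}\qquad\text{for }t\in I=(s/2,\ell].
\]
This function is continuous and nonnegative, tends to $+\infty$ at $s/2$, and satisfies $F(\ell)=0$ and $F(s)\leq3\delta s/100$.

Choose $b\in\R^2$ maximizing $\scalar b{e_{t_0}}$ subject to $\scalar b{e_t}\leq F(t)$ on $I$. A maximizer exists, because $b=0$ is admissible and the constraints at $s$ and $\ell$, together with $\scalar b{e_{t_0}}\geq0$, define a bounded set. The constraint is an equality at two points $t_1,t_2\in I$, possibly equal, with $t_1\leq t_0\leq t_2$. Otherwise the compact set where equality holds would lie strictly on one side of $t_0$, and we could improve $b$ by adding to $\scalar b{e_t}$ a small multiple of $\sin(t-t')$, with $t'$ close to $t_0$ on that side.

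Since $\scalar b{e_{t_0}}\geq0\geq\scalar b{e_\ell}$, we can write $\scalar b{e_t}=\lambda\sin(\beta-t)$ with $\lambda\geq0$ and $\beta\in[t_0,\ell]$. The constraint at $s$ and the bound $\sin(\beta-s)\geq\sqrt\delta/3$ give
\[
\lambda\sin(\beta-s)\leq\frac{3\delta s}{100},\qquad
\lambda\leq\frac{9\sqrt\delta\,s}{100}\leq\frac s{15}.
\]
Let $h$ be the quadratic form with $h(e_t)=\lambda\sin(t-s/2)\sin(\beta-t)$. We have $h(e_t)\leq f(t)$ on $I$ and $h(e_t)\leq0$ on $[\ell,\pi+s/2]$. So $q=|\cdot|^2-h$ is the square of a Euclidean norm which dominates $\|\cdot\|_Z$ and agrees with it at $e_{t_1}$ and $e_{t_2}$.

A linear map of the plane multiplies angles by at most its condition number. As $|h(e_t)|\leq\lambda$, passing to $q$ multiplies angles by at most $\sqrt{(1+\lambda)/(1-\lambda)}\leq1+2\lambda$. The $q$-angle between $e_{t_1}$ and $e_{t_2}$ is therefore at most
\[
(1+2\lambda)(\ell-s/2)\leq\ell-s/2+\pi s/15\leq\ell-s/4 .
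\]
Moreover $0\leq h(e_{t_0})\leq\lambda\sin(\beta-s)$, so the new defect at the $q$-unit vector in the direction of $e_{t_0}$ is
\[
\frac{f(t_0)-h(e_{t_0})}{1-h(e_{t_0})}\geq f(t_0)-\frac{3\delta s}{100}.
\]
We have found an admissible triple for which $J$ is larger by at least $\delta s/16-3\delta s/100>0$, a contradiction.
\end{proof}

The next lemma turns lower bounds on defects into contractions.

\begin{lem}\label{lem:contraction}
Let $\|\cdot\|_X\leq|\cdot|\leq\|\cdot\|_Y$ on $\R^2$, and let $f$ and $g$ be the defects of $X$ and $Y^*$. Suppose that $|a|=|b|=1$, that $0\leq\lambda\leq1/4$, and that $\lambda\scalar ax\scalar bx\leq(f(x)+g(x))/4$ for all $x$. If $Sx=\scalar bx(\lambda a-4\lambda^2b)$, then $\|\id+S\|_{Y\to X}\leq1$.
\end{lem}

\begin{proof}
We have $|Sx|^2\leq4\lambda^2\scalar bx^2$, so $\scalar{Sx}x+|Sx|^2\leq(f(x)+g(x))/4$. By \eqref{eq:lip}, $f(x+Sx)\geq f(x)/2-|Sx|^2$. Therefore
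\[
\|x+Sx\|_X^2\leq|x|^2+2\scalar{Sx}x+2|Sx|^2-f(x)/2\leq|x|^2+g(x)/2 .
\]
Finally, $\|x\|_Y^2+\|x\|_{Y^*}^2\geq2|x|^2$, that is, $\|x\|_Y^2\geq|x|^2+g(x)$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:quant}}
The number $1+\eta(Z)$ is the squared norm of the map $(x,y)\mapsto(x+y,x-y)/\sqrt2$ on $Z\oplus_2Z$. Hence $\eta(Z^*)=\eta(Z)\leq d_Z^2-1$, and $\eta(Z)$ is attained on a subspace of dimension at most two. By \eqref{eq:heredity}, we may assume that $X$ and $Y$ are non-Euclidean planes. Put $\delta=1-d_X^{-2}$ and $\delta'=1-d_Y^{-2}$. Since $d_X^2,d_Y^2\leq2$, we have $\eta(X)\leq2\delta$ and $\eta(Y)\leq2\delta'$.

Apply Lemma \ref{lem:gap} to $X$ and to $Y^*$, obtaining defects $f,g$ and arcs of lengths $\ell,\ell'$. By \eqref{eq:nu}, we may assume that $\ell'\leq\ell$. Rotate $Y$ so that
\[
g(0)\geq\delta'/2,\qquad g(-\alpha)=g(\beta)=0,\qquad\alpha,\beta>0,\quad\alpha+\beta=\ell'.
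\]
Since $-\alpha<0<\beta<\ell<\pi-\alpha$, the chord from $e_{-\alpha}e_{-\alpha}^*$ to $e_\beta e_\beta^*$ meets the chord from $e_0e_0^*$ to $e_\ell e_\ell^*$ in a point
\[
P=(1-\theta)\,e_0e_0^*+\theta\,e_\ell e_\ell^*\in K(X)\cap K(Y).
\]
By Lemma \ref{lem:two}, $\tau_\infty(P)=1$. Pairing $P$ with the quadratic form $e_t\mapsto\sin(t+\alpha)\sin(\beta-t)$ gives
\[
(1-\theta)\sin\alpha\sin\beta=\theta\sin(\ell-\beta)\sin(\ell+\alpha).
\]
As $\alpha\leq\ell-\beta\leq\pi/2$ and $\beta\leq\ell+\alpha\leq\pi-\beta$, it follows that $\theta\leq1/2$.

Let $w=\sqrt{\delta'}/4<0.18$. By \eqref{eq:lip}, we have $g\geq w^2$ on $[-w,w]$ and $\ell\geq\ell'\geq5w$. Set $\kappa=\delta/3200$, $\lambda=\kappa w/\ell$ and
\[
H(t)=\lambda\sin(\ell-w/4-t)\sin(t+w).
\]
We check that $H\leq(f+g)/4$ over one period. On $[-w,w]$,
\[
H(t)\leq2\lambda w(\ell+w)\leq3\kappa w^2\leq g(t)/4 .
\]
On $[w,\ell-w/4]$, the number $\mu=\min(t,\ell-t)$ is at least $w/4$, and
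\[
H(t)\leq2\lambda t(\ell-t)\leq2\kappa w\mu\leq8\kappa\mu^2\leq f(t)/4 .
\]
On $[\ell-w/4,\pi-w]$ we have $H\leq0$. Lemma \ref{lem:contraction} thus applies, with $\scalar a{e_t}=\sin(\ell-w/4-t)$ and $\scalar b{e_t}=\sin(t+w)$. By trace duality,
\[
\|P\|_N-1\geq\Tr(SP)\geq(1-\theta)H(0)+\theta H(\ell)-4\lambda^2(\ell+w)^2 .
\]
Using $\ell\geq5w$, $\sin w\geq0.99w$ and the monotonicity of $\sin(t)/t$ on $(0,\pi)$, we find
\[
H(0)\geq\frac{\kappa w^2}2,\qquad
\frac{|H(\ell)|}{H(0)}\leq\frac{\ell+w}{\ell-w/4}\cdot\frac{w/4}{0.99w}\leq\frac13,\qquad
4\lambda^2(\ell+w)^2\leq6\kappa^2w^2 .
\]
Since $\theta\leq1/2$, we conclude that
\[
\nu(X,Y)-1\geq\frac{\kappa w^2}6-6\kappa^2w^2\geq\frac{\kappa w^2}7=\frac{\delta\delta'}{358400}\geq10^{-7}\eta(X)\eta(Y),
\]
as claimed. \qed

\subsection{Proof of optimality}
Let $X$ be $\R^2$ with $\|x\|_X^2=|x|^2+\e\|x\|_4^2$. Let the unit ball of $Y$ be the regular $2m$-gon inscribed in the unit circle, and put $\varphi=\pi/(2m)$. We have
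\[
\e/6\leq\eta(X)\leq\e,\qquad
m^{-2}\leq\sin^2\varphi\leq\eta(Y)\leq\tan^2\varphi\leq5m^{-2}.
\]
The upper bounds come from $\eta(Z)\leq d_Z^2-1$. For the lower bounds, test the vectors $(1,1)$ and $(1,-1)$ in $X$, and two adjacent vertices in $Y$.

Let $\|Q\|_{Y\to X}=1$ and $\Phi(y)=\|Qy\|_X^2$. Choose an orthonormal basis $e,e'$ such that $M=\Phi(e)$ is the maximum of $\Phi$ on the unit circle. The derivative of $\Phi$ in the direction $e'$ vanishes on $\R e$. The function $\|\cdot\|_4^2$ is $C^1$, and away from the origin its Hessian lies between $0$ and $6\,\id$. So Taylor's formula gives
\[
Ms^2+|Qe'|^2t^2\leq\Phi(se+te')\leq Ms^2+(1+3\e)|Qe'|^2t^2 .
\]
Also $\Phi(se+te')\leq M(s^2+t^2)$. With $L=\min\{M,(1+3\e)|Qe'|^2\}$, the quadratic form $q(se+te')=Ms^2+Lt^2$ therefore satisfies
\[
\Phi\leq q\leq\Phi+3\e|Qe'|^2t^2 .
\]
Since $0\leq L\leq M$, the maximum of $q$ on the polygon is attained at a vertex where $|t|$ is smallest, and there $|t|\leq\sin\varphi$. Moreover $|Qe'|\leq\|e'\|_Y\leq1/\cos\varphi$. Hence $\gamma_2(Q)^2\leq1+3\e\tan^2\varphi$, and by \eqref{eq:nu}
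\[
\nu(X,Y)\leq1+\tfrac32\,\e\tan^2\varphi\leq1+3\e\sin^2\varphi\leq1+18\,\eta(X)\eta(Y).
\]
This completes the proof of Theorem \ref{thm:quant}. \qed

\section{Infinite dimensions}\label{sec:infinite}

For general Banach spaces, the problem is posed in \cite{AMH2} in the dual form suggested by \eqref{eq:nu}. A pair $(Y,X)$ has the \emph{Hilbert space factorization property} if $\gamma_2(Q)=\|Q\|$ for all bounded $Q:Y\to X$. The real case of the next theorem is \cite[Conjecture 5.2]{AMH2}. The complex case can be read as an isometric counterpart of Kwapie\'n's theorem \cite{Kwapien} on operators from spaces of type $2$ to spaces of cotype $2$.

\begin{thm}
Let $X$ and $Y$ be Banach spaces over $\K$. Every bounded operator $Q:Y\to X$ satisfies $\gamma_2(Q)=\|Q\|$ if and only if $X$ or $Y$ is a Hilbert space, or both $X$ and $Y^*$ have the PPP. Over the reals, this happens only if $X$ or $Y$ is a Hilbert space.
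\end{thm}

\begin{proof}
Suppose that neither $X$ nor $Y^*$ is a Hilbert space and that one of them fails the PPP. These properties are witnessed by two-dimensional subspaces $X_0\subset X$ and $G\subset Y^*$. The space $G$ is the dual of the quotient $Y_0$ of $Y$ by the common kernel of the elements of $G$. By Theorem \ref{thm:NTP}, some $Q:Y_0\to X_0$ has $\gamma_2(Q)>\|Q\|$. Composing with the quotient map and the inclusion changes neither norm.

The converse is obvious if one of the spaces is a Hilbert space, so assume that $X$ and $Y^*$ have the PPP. If $Q$ has finite rank, then Proposition \ref{prop:suff}, applied to the range of $Q$ and to $Y/\ker Q$, gives $\gamma_2(Q)=\|Q\|$.

By Theorem \ref{thm:sqrt2}, each finite-dimensional subspace of $X$ carries a Euclidean norm between $\|\cdot\|$ and $\sqrt2\,\|\cdot\|$. Taking a pointwise limit along an ultrafilter which refines the order filter of these subspaces, we see that $X$ is $\sqrt2$-isomorphic to a Hilbert space. So $X$ is reflexive and has the approximation property. By a theorem of Grothendieck (see \cite[Chapter 5]{Ryan}), such a space has the metric approximation property: some net $(S_\alpha)$ of finite rank contractions converges pointwise to $\id_X$.

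Now let $Q:Y\to X$ be bounded. The finite rank case provides Hilbertian seminorms $p_\alpha$ on $Y$ with $\|S_\alpha Qy\|\leq p_\alpha(y)\leq\|Q\|\,\|y\|$. A pointwise cluster point $p$ of $(p_\alpha)$ is a Hilbertian seminorm with $\|Qy\|\leq p(y)\leq\|Q\|\,\|y\|$. Hence $\gamma_2(Q)=\|Q\|$.
\end{proof}

\end{document}
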